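# Sharp compactness limits and collisionless Einasto models for stars containing dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static spheres made of a perfect fluid and a dark source, the $\Theta$-sector of gravitational decoupling. We prove that Buchdahl's limit $2m/r<8/9$ holds when a fluid of non-increasing density is mixed with arbitrary collisionless dark matter, whatever its mass fraction, density profile and orbital anisotropy. The result follows from one inequality that contains both Buchdahl's and Andréasson's theorems, neither of which covers such a mixture. If the two sources exchange momentum, the sharp limit rises to $(8\sqrt{13}-20)/9\approx0.983$. We also construct regular stars whose dark matter has an exact, untruncated Einasto density and a non-negative distribution function. They exist for every index $n\ge1/2$ and realize every compactness $0<M/R<4/9$. For a Finch–Skea fluid we prove causality, the adiabatic-index criterion and the energy conditions in an explicit parameter range.

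## I. INTRODUCTION

Dark matter (DM) trapped inside a compact star adds to its mass and changes its equilibrium [1]. If the DM is collisionless, its radial and tangential pressures generally differ, so it is also a natural source of anisotropy. Gravitational decoupling [2,3] describes this situation by adding a second source $\Theta_{\mu\nu}$ to a perfect fluid. Its simplest version, the minimal geometric deformation (MGD), has been applied to stars with several DM profiles [4,5].

Yousaf *et al.* [6] gave the $\Theta$-sector an Einasto density and deformed the Adler–Finch–Skea metric. They examined the resulting star graphically for the index $n=0.7$. They also suggested that the deformation allows $M/R$ to pass Buchdahl's value $4/9$, with $1/2$ as the new ceiling. Their work raises three questions.

1. Can an Einasto component inside a relativistic star be an actual gas of particles?
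2. How compact can the star be if the DM interacts only through gravity?
3. What changes if the two sources exchange momentum?

The known compactness theorems treat the matter as a whole. Buchdahl [7] proved $2m/r<8/9$ for isotropic pressure and non-increasing density. Without monotonicity, the isotropic limit is Bondi's $12\sqrt2-16$ [8]. Andréasson [9] assumed instead that $P_r\ge0$ and $P_r+2P_t\le\Omega\rho$, and obtained the sharp bound $1-(1+2\Omega)^{-2}$. A collisionless gas has $\Omega=1$, which again gives $8/9$.

A fluid mixed with such a gas falls outside both theorems that give $8/9$. The gas can be anisotropic and can form shells, while the fluid can have $3P>\rho$. If the fluid obeys the dominant energy condition, the best general bound we know for the mixture is $2m/r\lesssim0.963$, due to Karageorgis and Stalker [10]. Recent multi-source limits concern particular families, namely two incompressible fluids [11] and successive decouplings of the Tolman IV solution [12].

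In this work we answer the three questions. Our main result, Theorem 2, is that the mixture still obeys

$$\frac{2m}{r}<\frac89 ,$$

with no equation of state or energy condition imposed on the fluid beyond non-negative density and pressure. Theorem 1 constructs collisionless Einasto stars, and these show that the constant is optimal. Theorem 3 gives the sharp limit when momentum is exchanged. We use the phase-plane method of Refs. [8,10]. The new ingredient is a barrier that depends on the fluid pressure separately from the total pressure.

Section II sets up the field equations and Sec. III treats matching. The Einasto model is built in Sec. IV. Section V contains its physical analysis and the compactness theorems. Section VI covers the energy conditions, and Sec. VII concludes. We set $G=c=1$.

### A. The Einasto profile

The Einasto density [13] and its logarithmic slope are

$$\rho_\Theta=\rho_0e^{-(r/h)^{1/n}},\qquad \gamma\equiv-\frac{r\rho_\Theta'}{\rho_\Theta}=\frac1n\Big(\frac rh\Big)^{1/n}. \tag{1}$$

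The enclosed mass is

$$m_\Theta(r)=4\pi\rho_0nh^3\int_0^{(r/h)^{1/n}}z^{3n-1}e^{-z}dz,\qquad m_\Theta(\infty)=\frac{4\pi}3\rho_0h^3\,\Gamma(3n+1). \tag{2}$$

In Newtonian gravity, Baes [14] found that an isolated Einasto halo admits an isotropic distribution function only for $n\ge1/2$. In general relativity the profile has been modeled as a cluster of circular orbits [15] and, numerically, as a perfect fluid [16].

## II. TWO SOURCES AND GRAVITATIONAL DECOUPLING

We write the metric as

$$ds^2=\zeta^2dt^2-\frac{dr^2}{s^2}-r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad s^2=1-\frac{2m}r .$$

The baryonic fluid has density $\rho_b$ and pressure $P_b$. The dark source has density $\rho_\Theta$ and pressures $P_{r\Theta}$, $P_{t\Theta}$, into which we absorb the decoupling constant. The totals are

$$\rho=\rho_b+\rho_\Theta,\qquad P_r=P_b+P_{r\Theta},\qquad P_t=P_b+P_{t\Theta}.$$

With $g=r\zeta'/\zeta$, the Einstein equations are equivalent to

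$$m'=4\pi r^2\rho,\qquad g=\frac{m+4\pi r^3P_r}{r-2m},\qquad rP_r'=-(\rho+P_r)g+2(P_t-P_r). \tag{3}$$

We call a solution *regular* if the following hold:

- $m(0)=0$, $\zeta>0$ and $s>0$.
- The densities and tangential pressures are piecewise continuous and bounded near the center.
- $P_b$ and $P_{r\Theta}$ are continuous and piecewise $C^1$.

We use four hypotheses.

- **(B)** $\rho_b\ge0$ and $P_b\ge0$.
- **(D)** $\rho_\Theta\ge0$, $P_{r\Theta}\ge0$ and $P_{r\Theta}+2P_{t\Theta}\le\Omega\rho_\Theta$, for a constant $\Omega\ge0$.
- **(M)** $\rho_b\le3m/(4\pi r^3)$. Given (B) and (D), this holds whenever $\rho_b$ is non-increasing.
- **(G)** The sources are conserved separately, that is, $rP_b'=-(\rho_b+P_b)g$.

Every gas of massive or massless particles satisfies (D) with $\Omega=1$.

Introduce the dimensionless variables

$$v=sg,\qquad (u,w,q)=8\pi r^2(\rho,P_r,P_t),$$

and define $u_b,w_b,u_\Theta,w_\Theta,q_\Theta$ in the same way. A dot denotes $sr\,d/dr$. Equations (3) become

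$$2\dot s=1-s^2-u,\qquad w=s^2+2sv-1,\qquad \dot w=2sq-(u+w)v. \tag{4}$$

Differentiating the second equation and using the other two gives

$$\dot v=\tfrac12(u+w+2q)-v(s+v). \tag{5}$$

Under (B) and (D) we have $0<s\le1$ and $v\ge0$. Also $(s,v)\to(1,0)$ at the center.

The following abbreviations will be used throughout:

$$N=1+\Omega,\qquad k=1+2\Omega,\qquad Z=v+Ns,\qquad \eta=v-\Omega s .$$

From Eqs. (4) and (5),

$$2sZ=1+ks^2+w,\qquad Z^2=\eta^2+k+kw, \tag{6}$$

$$2\dot Z=w+2q-\Omega u-S,\qquad S\equiv2v(s+v)-N(1-s^2). \tag{7}$$

The quantity $4Z^2$ is one of the functions used in Ref. [10].

The model of Ref. [6] has to be modified in two ways before its dark source can be a particle gas.

First, regularity forces the radial deformation of $s^2$ to equal $-2m_\Theta/r$. This involves the lower incomplete gamma function of Eq. (2). The upper incomplete gamma function used in Ref. [6], with zero integration constant, makes the deformation diverge like $1/r$.

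Second, the MGD leaves $\zeta$ unchanged. Equation (3) then gives

$$8\pi P_{r\Theta}=-\frac{2m_\Theta(1+2g)}{r^3}<0,$$

whereas a gas has non-negative pressure. We therefore let $\zeta$ respond to the dark source.

## III. EXTERIOR GEOMETRY AND MATCHING CONDITIONS

The first and second fundamental forms of a sphere are continuous exactly when $\zeta$, $m$ and $P_r$ are continuous there. In particular, a solution can be joined to the Schwarzschild vacuum at any radius $R$ where $P_r=0$. At that radius $g=M/(R-2M)$, with $M=m(R)$.

For the Adler potential $\zeta=A+Br^2$ with $A,B>0$, one has $g<2$. Any star with this potential therefore has $M/R<2/5$, whatever its radial deformation.

We will compare with Schwarzschild's uniform fluid of density $\rho_U$. For a constant $A>1$, it is given by

$$s^2=1-\frac{8\pi}3\rho_Ur^2,\qquad \zeta\propto A-s,\qquad v=\frac{1-s^2}{A-s},\qquad \frac{P}{\rho_U}=\frac{3s-A}{3(A-s)}. \tag{8}$$

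The next lemma matches a dense dark layer to a given interior. It is a finite-thickness form of the thin shells of Refs. [8–10].

**Lemma 1.** *Let a regular solution with $P_{r\Theta}=0$ be given on $[0,r_1]$, and put $Z_1=Z(r_1)$. Continue it with $u_\Theta=U$, a positive constant, in one of two ways.*

*(a) The solution is vacuum at $r_1$ and $\eta(r_1)<0$. Take no fluid in the layer, and set $w+2q=\Omega U$.*

*(b) $P_b(r_1)>0$. Keep $\rho_b$ constant, and set $w_b=w$, $w_\Theta=0$ and $2q_\Theta=\Omega U$.*

*For large $U$, the pressure $P_r$ is positive from $r_1$ up to a zero at some $R>r_1$. As $U\to\infty$,*

$$s(R)\to s_-(Z_1)\equiv\frac1{Z_1+\sqrt{Z_1^2-k}} . \tag{9}$$

*Proof.* In both cases $U$ cancels from the right side of Eq. (7). Use the variable $\tau$ defined by $d\tau=U\,dr/(sr)$. Then

$$\frac{ds}{d\tau}=-\frac12+O(U^{-1}),\qquad \frac{dZ}{d\tau}=O(U^{-1}),\qquad \frac{d\ln r}{d\tau}=\frac sU .$$

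The solutions therefore converge in $C^1$, on bounded intervals where $s>0$, to the solution with $Z=Z_1$ and $ds/d\tau=-1/2$.

On this limit, $w=-ks^2+2Z_1s-1$ and $dw/d\tau=-\eta$. Initially either $w>0$, or $w=0$ and $dw/d\tau>0$. The parabola stays positive until $s$ reaches its smaller root $s_-$. That root is simple, because $Z_1^2-k=\eta^2+kw>0$ at $r_1$. These properties persist for large $U$. ∎

Ending all matter at $R$ gives a regular star with a Schwarzschild exterior. The layer satisfies (B) and (D).

## IV. A SELF-GRAVITATING MODEL WITH COLLISIONLESS EINASTO MATTER

Let $\rho_b$ be positive, non-increasing and $C^1$ on $[0,R]$, and zero for $r>R$. Denote its mass function by $m_b$, so that $m=m_b+m_\Theta$. For any mass function, let $\bar\gamma=3-rm'/m$ be the slope of the mean density. We assume

$$\bar\gamma_b\le3r^2/R^2\qquad(r\le R). \tag{10}$$

A uniform fluid has $\bar\gamma_b=0$. The Finch–Skea profile [17], used as the seed in Ref. [6], is

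$$1-\frac{2m_b}r=\frac1{1+x},\qquad 8\pi\rho_b=\frac{C(3+x)}{(1+x)^2},\qquad x=Cr^2. \tag{11}$$

It has $\bar\gamma_b=2x/(1+x)$, so it satisfies Eq. (10) for $CR^2\le3/2$.

We place a fraction $\lambda\in[0,1]$ of the dark density on circular orbits and give the rest isotropic velocities. Define

$$\kappa=\frac{8\pi R^2}3\Big[\rho_b(0)+\frac98\rho_0\Big],\qquad a=\sqrt{1-\kappa},\qquad g_*=\frac\kappa{\min\{2a^2,\,3a-1\}} .$$

**Theorem 1.** *Let $n\ge1/2$ and $\kappa<8/9$, with $\kappa<2/3$ if $\lambda>0$. Suppose that*

$$\gamma(R)\ge\max\{4,\,32g_*\}. \tag{12}$$

*Then there is a regular, asymptotically flat solution with fluid density $\rho_b$ and with the Einasto density (1) for all $r\ge0$. It satisfies (G), with $P_b>0$ on $[0,R)$ and $P_b(R)=0$. Its dark source is a collisionless gas with a non-negative phase-space distribution, and*

$$P_t-P_r=\tfrac12\lambda\rho_\Theta g .$$

*For $n<1/2$ and $\lambda<1$, no regular solution of this type exists.*

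Condition (12) holds whenever the scale length $h$ is small enough.

### A. The metric

Take the uniform star (8) with radius $R$, compactness $2M/R=\kappa$ and $A=3a$, together with its vacuum exterior. Label its quantities by $U$.

Inside this star, $g_U=(\kappa r^2/R^2)/[s_U(3a-s_U)]$. The denominator is concave in $s_U\in[a,1]$, so it is at least $\min\{2a^2,3a-1\}$. Outside, $g_U\le\kappa/(2a^2)$. For $n\ge1/2$ we also have $\gamma\ge\gamma(R)\min\{1,r^2/R^2\}$. Hence

$$g_U\le g_*\min\{1,r^2/R^2\}\le\gamma/32. \tag{13}$$

For a measurable function $g$ with $0\le g\le g_U$, set $\zeta=\exp(-\int_r^\infty g\,dz/z)$ and

$$P_b[g]=\frac1\zeta\int_r^\infty\rho_b\zeta'dz,\qquad P_{r\Theta}[g]=\frac{1-\lambda}\zeta\int_r^\infty\rho_\Theta\zeta'dz, \tag{14}$$

$$Tg=\frac{m+4\pi r^3\,(P_b[g]+P_{r\Theta}[g])}{r-2m}.$$

The kernel $\zeta'(z)/\zeta(r)$, with $z\ge r$, increases with $g$. Thus both pressures increase with $g$. We now show that $r-2m>0$ and $Tg\le g_U$.

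Since $\rho_b\le\rho_U$, we have $P_b[g]\le P_U$.

Next let $I=\int_r^\infty\rho_\Theta\zeta'dz$. Equation (13) gives $\rho_\Theta\zeta'\le-\rho_\Theta'\zeta/32$. Integration by parts yields $I\le(\rho_\Theta\zeta+I)/32$, and so $P_{r\Theta}[g]\le\rho_\Theta/31$.

For $r\le R$, the inequality $1+3/31<9/8$ now gives

$$m+4\pi r^3P_{r\Theta}[g]\le m_U. \tag{15}$$

Equation (15) also holds for $r\ge R$, for two reasons.

- There $\gamma\ge4$, so $r^3\rho_\Theta\le R^3\rho_0$.
- We have $\Gamma(3n+1)\le(3n)^{3n}\le[n\gamma(R)]^{3n}=(R/h)^3$, so $m_\Theta(\infty)\le4\pi\rho_0R^3/3$.

It follows that $r-2m\ge r-2m_U>0$ and $Tg\le g_U$, and that $T$ preserves order.

The sequence $0,T0,T^20,\dots$ is therefore increasing and bounded by $g_U$. By monotone convergence, its limit satisfies $g=Tg$. The integrals (14) make $g$ continuous, and then piecewise $C^1$.

Differentiating Eq. (14) gives (G). It also gives the conservation law of the dark source, with

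$$P_{t\Theta}=P_{r\Theta}+\tfrac12\lambda\rho_\Theta g .$$

All of Eqs. (3) thus hold. The curvature is bounded, because $\rho$, $P_r$, $P_t$ and $m/r^3$ are bounded. At infinity $\zeta\to1$ and $m$ tends to a finite limit.

### B. The distribution function

If $\lambda>0$, then $\kappa<2/3$ and $g\le g_*<1$. Timelike circular geodesics then exist at every radius, with local squared speed $g$. Populating them in randomly oriented planes gives an Einstein cluster [18]. With density $\lambda\rho_\Theta$, it has zero radial pressure and tangential pressure $\lambda\rho_\Theta g/2$.

For the isotropic part we take particles of unit mass with conserved energy $E$. Any function $F(E)$ solves the collisionless Boltzmann equation. With $\xi=\zeta^2$, we need

$$(1-\lambda)\,\mathcal G(\xi)=4\pi\int_{\sqrt\xi}^1F(E)E^2\sqrt{E^2-\xi}\,dE,\qquad \mathcal G\equiv\xi^2\rho_\Theta. \tag{16}$$

The inversion of this Abel equation is known [19,20]. What has to be proved is that the resulting $F$ is non-negative.

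Since $g\ge m/r>0$, the function $\xi$ increases strictly with $r$. Put

$$W\equiv-\frac{d\mathcal G}{d\xi}=\frac{\xi\rho_\Theta(\gamma-4g)}{2g}. \tag{17}$$

By Eq. (13), $W>0$. It is continuous, piecewise $C^1$, and tends to zero at infinity. Differentiation gives

$$rW'=-\frac{\xi\rho_\Theta}{2g}\Big[(\gamma-2g)(\gamma-4g)+\gamma\Big(\frac{rg'}g-\frac1n\Big)\Big]. \tag{18}$$

Insert $v=sg$, $u=(3-\bar\gamma)(1-s^2)$ and $w=2gs^2-(1-s^2)$ into Eq. (5). The result is

$$\frac{rg'}g=2-g+\mu\,[2g-(1+g)\bar\gamma]+\frac{\lambda u_\Theta}{2s^2},\qquad \mu=\frac{1-s^2}{1-s^2+w}\in(0,1]. \tag{19}$$

Because $0\le\bar\gamma\le3$, this implies $rg'/g\ge2-2g-\bar\gamma$. The bracket in Eq. (18) is therefore at least

$$\gamma\Big(\gamma+2-\frac1n-\bar\gamma-8g\Big). \tag{20}$$

The slope $\bar\gamma$ is the mass-weighted mean of $\bar\gamma_b$ and $\bar\gamma_\Theta$. Equations (10) and (12) give $\bar\gamma_b\le3\gamma/4$ at all radii. For the dark source, an integration by parts followed by Chebyshev's integral inequality gives

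$$\bar\gamma_\Theta=\frac{\int_0^r\gamma\rho_\Theta z^2dz}{\int_0^r\rho_\Theta z^2dz}\le\frac{\int_0^r\gamma z^2dz}{\int_0^rz^2dz}=\frac{3n}{3n+1}\gamma .$$

Chebyshev's inequality applies because $\gamma$ increases while $\rho_\Theta$ decreases. There are now two cases.

- If $1/2\le n\le1$, then $\bar\gamma\le3\gamma/4$. Hence $\gamma+2-1/n-\bar\gamma\ge\gamma/4$.
- If $n\ge1$, then $\bar\gamma\le\min\{3,\gamma\}$. Hence $\gamma+2-1/n-\bar\gamma\ge\max\{1,\gamma-2\}\ge\gamma/3$.

Since $8g\le\gamma/4$, expression (20) is non-negative. Thus $W$ is non-increasing, and

$$F(E)=\frac{1-\lambda}{\pi^2E}\int_{E^2}^1\Big(-\frac{dW}{d\xi}\Big)\frac{d\xi}{\sqrt{\xi-E^2}}\ \ge\ 0. \tag{21}$$

To verify Eq. (16), substitute this $F$, put $Q=E^2$, and exchange the order of integration. Then use

$$\int_\xi^y\sqrt{\frac{Q-\xi}{y-Q}}\,dQ=\frac\pi2(y-\xi),\qquad \int_\xi^1(y-\xi)\Big(-\frac{dW}{dy}\Big)dy=\mathcal G(\xi).$$

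The pressure of this gas is

$$P=\frac{4\pi}{3\zeta^4}\int_\zeta^1F\,(E^2-\zeta^2)^{3/2}dE .$$

It obeys $d(\zeta P)/d\zeta=-(1-\lambda)\rho_\Theta$ and vanishes at infinity. It therefore equals $P_{r\Theta}$ of Eq. (14).

Finally, suppose that $\lambda<1$ and $F\ge0$. Equation (16) makes $\mathcal G$ non-increasing, so $\gamma\ge4g\ge4m/r$. Near the center, $m/r$ is bounded below by a positive multiple of $r^2$, while $\gamma\propto r^{1/n}$. This requires $n\ge1/2$, and the proof of Theorem 1 is complete. ∎

## V. PHYSICAL ANALYSIS

### A. Sound speed and adiabatic index

We now apply the usual acceptability tests to the Finch–Skea member of the family. Its fluid density decreases strictly, so $P_b$ is a function of $\rho_b$. Put

$$\omega=\frac{P_b}{\rho_b},\qquad c_s^2=\frac{dP_b}{d\rho_b},\qquad \Gamma_b=\frac{1+\omega}\omega\,c_s^2 .$$

**Proposition 1.** *Take the profile (11), with*

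$$n\ge\tfrac12,\qquad 0\le\lambda\le1,\qquad \kappa\le\tfrac12,\qquad \rho_0\le\tfrac23\rho_b(0),\qquad \gamma(R)\ge16. \tag{22}$$

*Then Theorem 1 applies. Inside the star, $\rho$, $P_r$ and $P_t$ are positive and decreasing, and*

$$\omega<\tfrac13,\qquad \tfrac3{20}\le c_s^2\le\tfrac{21}{22},\qquad \Gamma_b\ge\tfrac85 .$$

*Proof.* Here $CR^2\le\kappa\le1/2$ and $g_*=\kappa/[2(1-\kappa)]\le\kappa$. Equations (10) and (12) therefore hold. Equation (14) and $g\le g_U$ give

$$1+\omega\le\frac{\zeta_U(R)}{\zeta_U(0)}=\frac{2a}{3a-1}\le\frac2{3-\sqrt2}<\frac43 .$$

By (G),

$$c_s^2=\frac{(1+\omega)g}{\gamma_b},\qquad \gamma_b\equiv-\frac{r\rho_b'}{\rho_b}=\frac{2x(5+x)}{(1+x)(3+x)} .$$

Let $\nu=\kappa/(CR^2)\le7/4$. Then $g\le\nu x$ and $\nu(1+x)\le\nu+\kappa\le9/4$. Also $(3+x)/(5+x)\le7/11$. Hence

$$c_s^2\le\frac43\cdot\frac94\cdot\frac7{22}=\frac{21}{22}.$$

For a lower bound, drop the dark terms from $g$ in Eq. (3):

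$$g\ge\frac x2\Big[1+\omega\,\frac{3+x}{1+x}\Big].$$

This gives $c_s^2\ge\frac3{20}(1+\omega)(1+3\omega)$. Consequently

$$\Gamma_b\ge\frac3{20}\,\frac{(1+\omega)^2(1+3\omega)}\omega=\frac85+\frac{(3\omega-1)^2(\omega+3)}{20\,\omega}\ge\frac85 .$$

The density decreases by construction, and $rP_r'\le-\rho_bg<0$. It remains to treat $P_t$.

We have $s^2\ge1/2$, $g\le r^2/(2R^2)$ and $u_\Theta\le3r^2/(2R^2)$. Equation (19) then gives

$$\frac{rg'}g\le2+g+u_\Theta\le2+\gamma .$$

Differentiating $P_t=P_r+\lambda\rho_\Theta g/2$, we obtain $rP_t'\le g(\rho_\Theta-\rho_b)$. This is negative, because $\gamma\ge\gamma_b$ implies $\rho_\Theta\le2\rho_b/3$. ∎

The fluid is thus causal, and it satisfies the criterion $\Gamma_b>4/3$ [21] used in Ref. [6]. For $\lambda>0$, the anisotropy $P_t-P_r$ is positive away from the center.

### B. The mass–radius ratio for purely gravitational coupling

We now drop all assumptions on the form of the two profiles. If (D) holds with $\Omega<1$, it also holds with $\Omega=1$, so we take $\Omega\ge1$.

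**Theorem 2.** *Let a regular solution satisfy (B), (D), (M) and (G), with $\Omega\ge1$. Then at every radius*

$$\Big[1+k\Big(1-\frac{2m}r\Big)+8\pi r^2P_r\Big]^2\le4\Big(1-\frac{2m}r\Big)\big(N^2+8\pi k\,r^2P_b\big), \tag{23}$$

*and*

$$\frac{2m}r<1-\frac1{(1+2\Omega)^2}. \tag{24}$$

*The constant in Eq. (24) is optimal. In particular, $2m/r<8/9$ for arbitrary collisionless dark matter.*

*Proof.* Define the barrier

$$D=N^2+kw_b-Z^2=\Omega^2-\eta^2-kw_\Theta. \tag{25}$$

The two forms agree by Eq. (6) and $N^2-k=\Omega^2$. Again by Eq. (6), inequality (23) is the statement $D\ge0$. At the center, $D\to0$.

*Step 1: the derivative of $D$.* Hypotheses (D) and (M) say that

$$\sigma\equiv\Omega u_\Theta-w_\Theta-2q_\Theta\ge0,\qquad \delta\equiv3(1-s^2)-u_b\ge0 .$$

Equation (7) and hypothesis (G) become

$$2\dot Z=3w_b-\Omega u_b-\sigma-S,\qquad \dot w_b=2sw_b-(u_b+w_b)v .$$

Use $v=\eta+\Omega s$ and $Z=\eta+ks$. Then $\Omega Z-kv=-N\eta$, and

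$$c\equiv kv+3Z-2ks=(k+3)\eta+kNs .$$

Therefore

$$\dot D=Z\sigma-N\eta u_b-cw_b+ZS, \tag{26}$$

where

$$S=2\eta^2+2k\eta s+kNs^2-N=2(Z-N)(N+\eta)+kN(1-s)^2. \tag{27}$$

We will show that $\dot D\ge0$ wherever $D\le0$.

*Step 2: the case $\eta\le0$.* If $D\le0$, then $0\le kw_b\le Z^2-N^2$, and so $Z\ge N$. Moreover,

$$N+\eta=1+v+\Omega(1-s)>0,\qquad k(N+\eta)-c=kN(1-s)-3\eta\ge0 .$$

Combining these facts with Eq. (27),

$$cw_b\le(N+\eta)(Z^2-N^2)\le2Z(Z-N)(N+\eta)\le ZS .$$

The first two terms of Eq. (26) are non-negative as well. Hence $\dot D\ge0$.

*Step 3: the case $\eta\ge0$.* In Eq. (26), substitute $u_b=3(1-s^2)-\delta$ and $kw_b=Z^2-N^2+D$. The two products that occur are

$$ZS=2\eta^3+4k\eta^2s+k(N+2k)\eta s^2+k^2Ns^3-N\eta-kNs,$$

$$\frac ck(Z^2-N^2)=\frac{k+3}k\,\eta(\eta^2-N^2)+(2k+6+N)\eta^2s+k(k+3+2N)\eta s^2+k^2Ns^3-N^3s .$$

Collecting terms, with $k-3=2(\Omega-1)$, gives the identity

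$$\dot D+\frac ckD=Z\sigma+N\eta\delta+Ns(\Omega^2-\eta^2)+2(\Omega-1)\,\eta\Big[\frac{\eta^2+\Omega N}k+2\eta s+\Omega s^2\Big]. \tag{28}$$

For $\eta\ge0$, all terms on the right except possibly the third are non-negative. By Eq. (25), $\Omega^2-\eta^2\ge D$. Thus

$$\dot D\ge\Big(Ns-\frac ck\Big)D=-\frac{k+3}k\,\eta D,$$

which is non-negative when $D\le0$.

*Step 4: the bound.* The function $D$ is continuous and piecewise $C^1$. It starts at zero and cannot decrease while it is negative. Hence $D\ge0$ everywhere. This proves Eq. (23), and it gives $|\eta|\le\Omega$.

To obtain a strict inequality, suppose that $\eta(r_2)>0$. Since $\eta\to-\Omega$ at the center, $\eta$ has a last zero $r_1$ in $(0,r_2)$. On $(r_1,r_2]$, Eq. (28) gives

$$\dot D+\frac ckD\ge Ns(\Omega^2-\eta^2)\ge0,$$

and the right side is positive near $r_1$. An integrating factor shows that $D(r_2)>0$. Therefore $\eta<\Omega$ everywhere, that is, $v<\Omega(1+s)$.

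Since $w\ge0$, we conclude that

$$1-s^2\le2sv<2\Omega s(1+s).$$

Hence $s>1/k$, which is Eq. (24).

*Step 5: optimality.* Surround a uniform fluid star by a layer of type (a) in Lemma 1. All four hypotheses hold. As $r_1\to\infty$, we have $\eta(r_1)\to-\Omega$ and $Z_1\to N$. The limit (9) then tends to $1/(N+\Omega)=1/k$. ∎

Without the fluid, Theorem 2 gives Andréasson's bound [9], and Eq. (23) with $\Omega=1$ is Eq. (4.1) of Ref. [10]. Without the dark source and with $\Omega=1$, it gives Buchdahl's bound [7].

The theorem also covers several components. Further perfect fluids of non-increasing density can be included in the first source, and any number of collisionless species in the second. For collisionless DM and a vacuum exterior, the surface redshift is less than $2$.

**Corollary 1.** *Fix $n\ge1/2$. Consider regular stars made of a fluid of non-increasing density and radius $R$, together with a collisionless Einasto gas of index $n$. The values taken by $m(R)/R$ are exactly those in the interval $(0,4/9)$.*

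*Proof.* Theorem 2 gives the upper limit. Conversely, let $0<\kappa_0<8/9$. Choose $\rho_0$ so small that

$$\kappa_1\equiv\kappa_0+3\pi\rho_0R^2<\tfrac89,\qquad \tfrac{8\pi}3\rho_0R^2<\kappa_0 .$$

Choose $h$ so that Eq. (12) holds with $\kappa_1$ in place of $\kappa$. Take $\lambda=0$, and take the uniform density $\rho_b>0$ for which $2m(R)/R=\kappa_0$. Then $\kappa\le\kappa_1$. Since $g_*$ increases with $\kappa$, Theorem 1 applies. ∎

The stars used here have an incompressible fluid, so they do not belong to the causal family of Proposition 1.

### C. The mass–radius ratio with momentum exchange

We now require only that the total source be conserved.

**Theorem 3.** *Let a regular solution satisfy (B) and (D), with $\Omega\ge0$. Then*

$$\frac{2m}r\le1-\Big(3+\Omega+\sqrt{\Omega^2+4\Omega+8}\Big)^{-2}. \tag{29}$$

*The constant is optimal, even among stars whose fluid has uniform density.*

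*Proof.* The hypotheses give $w+2q-\Omega u\le3w_b\le3w$. Equations (4) and (7) then yield

$$2\dot Z\le(N-3)(1-s^2)-2v(v-2s).$$

If $Z\ge N+2$, then $v\ge2$ and $v-2s\ge(N+2)(1-s)$. In that case

$$2\dot Z\le2N(1-s)-4(N+2)(1-s)\le0 .$$

Since $Z=N$ at the center, $Z\le N+2$ everywhere. Equation (6) now gives $ks^2-2(N+2)s+1\le0$. Thus $s\ge s_-(N+2)$, which is Eq. (29).

For optimality, cut the uniform solution (8) at $s=s_1$ and attach a layer of type (b). Letting $A\downarrow1$ and then $s_1\uparrow1$ gives $Z_1\to N+2$. Lemma 1 completes the proof. ∎

For $\Omega=0$, Eq. (29) is Bondi's constant. For $\Omega=1$, it reads

$$\frac mr\le\frac{4\sqrt{13}-10}9\approx0.4914 .$$

A dark source with the stresses of a particle gas therefore cannot bring a star arbitrarily close to $M/R=1/2$, even with arbitrary momentum exchange.

## VI. ENERGY CONDITIONS

In the range (22), each source has non-negative density and pressures, and each obeys $P_r+2P_t\le\rho$. For the fluid this follows from $\omega<1/3$. For the dark source it follows from its construction as a gas. The null, weak, strong, dominant and trace energy conditions therefore hold for each source and for their sum.

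Hypothesis (G) in Theorem 2 cannot be replaced by the dominant energy condition. To see this, take $\Omega=1$ and the uniform solution (8) with $A=3/2$, for which $P_b\le\rho_b$. Cut it at $s_1=5/6$, where

$$Z_1=\tfrac{17}8,\qquad u_b=\tfrac{11}{12},$$

and attach a layer of type (b).

In the limit $U\to\infty$, Eq. (6) gives $w\le(Z_1^2-3)/3=97/192<u_b$ throughout the layer. Both sources therefore obey the dominant energy condition for large $U$, and (B), (D) and (M) hold. Yet Lemma 1 gives

$$\frac{2M}R\to1-\frac{64}{(17+\sqrt{97})^2}\approx0.911>\frac89 .$$

## VII. CONCLUSIONS

We have found the maximum compactness of a static fluid sphere that contains a dark source. The table summarizes the limits for a fluid of non-increasing density.

| Dark source | Coupling | Supremum of $2m/r$ |
|---|---|---|
| Any collisionless gas | Gravity only | $8/9$ |
| Collisionless Einasto gas, $n\ge1/2$ | Gravity only | $8/9$ |
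| Hypothesis (D), $\Omega\ge1$ | Gravity only | $1-(1+2\Omega)^{-2}$ |
| Hypothesis (D), $\Omega=1$ | Momentum exchange | $(8\sqrt{13}-20)/9$ |

The anisotropy of collisionless DM cannot carry such a star past Buchdahl's limit. Passing that limit requires a non-gravitational force between the sources, or dark stresses that no particle gas can produce.

We have also replaced the single-index model of Ref. [6] by a regular family covering all $n\ge1/2$. Its dark source is a gas of particles, and its acceptability is proved throughout the range (22).

Some limitations remain. Conditions (12) and (22) are sufficient, and we do not claim that they are necessary. The layers of Lemma 1 are stress tensors satisfying (D); we have not derived them from a microscopic model. The bound on the adiabatic index is not a proof of dynamical stability of the two-component system, which we leave open.

## References

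[1] P. Ciarcelluti and F. Sandin, Phys. Lett. B **695**, 19 (2011).

[2] J. Ovalle, Phys. Rev. D **95**, 104019 (2017).

[3] J. Ovalle, Phys. Lett. B **788**, 213 (2019).

[4] F. Tello-Ortiz, Eur. Phys. J. C **80**, 413 (2020).

[5] S. K. Maurya, K. N. Singh, A. Aziz, S. Ray, and G. Mustafa, Mon. Not. R. Astron. Soc. **527**, 5192 (2024).

[6] Z. Yousaf, K. Bamba, B. Almutairi, Y. Hashimoto, and S. Khan, *Imprints of dark matter on the structural properties of minimally deformed compact stars*, arXiv:2408.12132.

[7] H. A. Buchdahl, Phys. Rev. **116**, 1027 (1959).

[8] H. Bondi, Proc. R. Soc. Lond. A **282**, 303 (1964).

[9] H. Andréasson, J. Differential Equations **245**, 2243 (2008), arXiv:gr-qc/0702137.

[10] P. Karageorgis and J. G. Stalker, Class. Quantum Grav. **25**, 195021 (2008), arXiv:0707.3632.

[11] M. Estrada and S. E. Perez Bergliaffa, arXiv:2608.20185.

[12] J. Andrade, D. Santana, and S. S. Chicaiza-Medina, arXiv:2612.41740.

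[13] J. Einasto, Trudy Astrofiz. Inst. Alma-Ata **5**, 87 (1965).

[14] M. Baes, *The Einasto model for dark matter haloes*, arXiv:2209.03639.

[15] R. Acharyya, P. Banerjee, and S. Kar, arXiv:2311.18622.

[16] Y. Yue and Y.-Q. Wang, arXiv:2601.21848.

[17] M. R. Finch and J. E. F. Skea, Class. Quantum Grav. **6**, 467 (1989).

[18] A. Einstein, Ann. Math. **40**, 922 (1939).

[19] E. D. Fackerell, Astrophys. J. **153**, 643 (1968).

[20] J. Hoefken Zink and P. Piantadosi, arXiv:2610.33150.

[21] H. Heintzmann and W. Hillebrandt, Astron. Astrophys. **38**, 51 (1975).
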